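\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Quasi-hyperbolic planes and peripheral subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
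\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\begin{abstract}
A one-ended relatively hyperbolic group with no splitting over a parabolic
subgroup contains a quasi-isometrically embedded hyperbolic plane. Mackay and
Sisto proved this when the peripheral subgroups are virtually nilpotent. We
prove it for arbitrary proper peripheral subgroups.

In the virtually nilpotent case we also determine exactly when such a plane
exists, answering a question of the same authors. The answer depends on the
distortion of cyclic subgroups.

The main idea is to push paths to infinity inside the Cayley graph, so that
the boundary need not be doubling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

By a \emph{plane} in a finitely generated group $G$ we mean a quasi-isometric
embedding $\HH^2\to G$. Planes are the coarse counterpart of undistorted
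surface subgroups, and Bonk and Kleiner \cite{BK} proved that the virtually
free groups are the only hyperbolic groups without one. For relatively
hyperbolic groups, the strongest general result known to us is the following.
(Relatively hyperbolic groups will always be finitely generated, and
peripheral subgroups proper.)

\begin{theorem}[{Mackay--Sisto \cite[Theorem 1.2]{MS}}]\label{thm-ms}
Let $G$ be a one-ended group which is hyperbolic relative to virtually
nilpotent subgroups and has no splitting over a parabolic subgroup. Then $G$
contains a plane.
\end{theorem}

Their proof builds a quasi-arc in the Bowditch boundary $\bdry(G,\cP)$. It
needs the boundary to be doubling, which happens only when the peripheral
subgroups are virtually nilpotent \cite[Proposition 4.5]{MS}. Our first result
is that this hypothesis can nevertheless be dropped.

\begin{theorem}\label{thm-main}
Every one-ended relatively hyperbolic group with no splitting over a parabolic
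subgroup contains a plane.
\end{theorem}

Here the peripheral subgroups may be infinitely presented, torsion, or
inaccessible. For example, the theorem applies to every infinite relatively
hyperbolic group with property~(T).

In \cite{MS} an arc is drawn in the boundary and then steered away from the
parabolic points. We instead push paths to infinity, in the manner of Bestvina
and Mess \cite{BM}, keeping them in the Cayley graph but measuring their
progress in the cusped space. The limits of these paths avoid the parabolic
points automatically, and local finiteness of the Cayley graph takes the place
of doubling. The topological input is the description of cut points of the
boundary, which Dasgupta and Hruska \cite{DH} have established for arbitrary
peripheral subgroups.

The method also controls the position of the plane. Following \cite{MS}, a
plane is \emph{transversal} for $\cP$ if, for each $R$, its image meets the
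$R$-neighbourhoods of the peripheral cosets in sets of uniformly bounded
diameter.

\begin{theorem}\label{thm-transversal}
Let $G$ be non-elementary and hyperbolic relative to each of $\cP_0$ and
$\cP$, where every member of $\cP_0$ is one-ended and conjugate into a member
of $\cP$. Suppose that $\bdry(G,\cP_0)$ is connected, and is not disconnected
by the limit set of any $P\in\cP$. Then $G$ contains a plane which is
transversal for $\cP$.
\end{theorem}

This contains the precise form \cite[Theorem 1.3]{MS} of
Theorem~\ref{thm-ms}. There the groups in $\cP_0$ are virtually nilpotent, the
other members of $\cP$ are hyperbolic, and their limit sets are not allowed to
disconnect the boundary even locally.

Mackay and Sisto ask which groups hyperbolic relative to virtually nilpotent
subgroups contain a plane \cite[Section 1]{MS}. To answer this, we discard any
virtually cyclic peripheral subgroups, so that the remaining ones are
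one-ended. A non-elementary relatively quasiconvex subgroup $H\leq G$ is
hyperbolic relative to a set $\cQ_H$ of representatives for the conjugacy
classes of its maximal parabolic subgroups. Let $\cD_H$ consist of the members
of $\cQ_H$ that are two-ended and distorted in $G$, and put
\[
 \cR_H=\cQ_H\setminus\cD_H,\qquad \partial^*H=\bdry(H,\cR_H).
\]
We call $H$ \emph{solid} if $\partial^*H$ is connected and is not disconnected
by the limit set of any $Q\in\cQ_H$.

In the opposite direction, a \emph{reduction} of $H$ either splits $H$
relative to $\cR_H$ over finite or parabolic subgroups, or deletes a hanging
Fuchsian vertex group in which some closed geodesic is distorted in $G$. See
Definition~\ref{def-reduction}.

\begin{theorem}\label{thm-nilpotent}
Let $G$ be hyperbolic relative to one-ended virtually nilpotent subgroups. The
following are equivalent.
\begin{enumerate}
\item $G$ contains a plane.
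\item $G$ has a solid subgroup.
\item $G$ cannot be cut into elementary subgroups by finitely many reductions.
\end{enumerate}
\end{theorem}

\begin{example}
Let $N$ be the integral Heisenberg group, let $1\neq x\in N$, and let
$G=F(a,b)*_{[a,b]=x}N$. If $x$ is not central, then $\partial^*F(a,b)$ is a
circle, so $G$ contains a plane. If $x$ is central it is distorted. Then the
given splitting, followed by a free splitting of $F(a,b)$, shows that there is
no plane; this is \cite[Example 1.5]{MS}. Reductions of the second kind show
that there is no plane in $\pi_1(S)*_{\Z}N$ either, where $S$ is a closed
hyperbolic surface and a maximal cyclic subgroup of $\pi_1(S)$ is glued to the
centre of $N$.
\end{example}

When there is no distortion, the answer is as simple as for hyperbolic groups.

\begin{corollary}\label{cor-abelian}
A group hyperbolic relative to virtually abelian subgroups contains a plane if
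and only if it is not the fundamental group of a finite graph of virtually
abelian groups with finite edge groups.
\end{corollary}

To prove Theorem~\ref{thm-nilpotent} we must show that a certain hierarchy of
splittings is finite. For this we adapt the strong accessibility argument of
Louder and Touikan \cite{LT}, which builds on work of Delzant and Potyagailo
\cite{DP}. That argument excludes dihedral actions of edge groups. In our
situation a dimension count shows that these occur only finitely often, so no
assumption on torsion is needed.

We do not attempt a classification for arbitrary peripheral subgroups. As the
groups $P*\Z$ show, it would include a classification for all finitely
generated groups.

\subsection{Outline}
Section~\ref{sec-prelim} collects background. In Section~\ref{sec-tiles} we
give a criterion for a metric space to contain a quasi-arc, and in
Section~\ref{sec-planes} we use it to prove Theorem~\ref{thm-transversal}.
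Theorem~\ref{thm-main} is proved in Section~\ref{sec-arbitrary}.
Sections~\ref{sec-nilpotent} and~\ref{sec-hierarchy} contain the proofs of
Theorem~\ref{thm-nilpotent} and Corollary~\ref{cor-abelian}.

\subsection{Notation}
The identity of $G$ is $1$, and $A^c=G\setminus A$. The word \emph{almost}
means ``up to a finite set''. A \emph{continuum} is a non-empty compact
connected metric space. Splittings are finite graphs of groups with minimal
Bass--Serre tree. A splitting is \emph{relative to} $\cP$ if every member of
$\cP$ fixes a vertex of that tree. Except in Section~\ref{sec-tiles}, the
constant $C$ may change from line to line.

\section{Relatively hyperbolic groups and splittings}\label{sec-prelim}

Here we fix our conventions and state the known results on boundaries that are
used throughout. General references are \cite{Bow,Hr}.

\subsection{Basic definitions}
Let $\cP$ be a finite collection of infinite, finitely generated subgroups of
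$G$. The \emph{cusped space} $X$ is the locally finite graph obtained from a
Cayley graph $\Gamma$ by attaching a combinatorial horoball to each
\emph{peripheral coset} $gP$ \cite{GM}. The generating set is chosen so that
these cosets span connected subgraphs. The pair $(G,\cP)$ is relatively
hyperbolic if $X$ is hyperbolic, and then $\bdry(G,\cP)=\bdry X$. Write $d_G$
and $d_X$ for the two metrics on $G$. We have $d_X\leq d_G$, and a bound on
$d_X(x,y)$ gives a bound on $d_G(x,y)$.

A subgroup is \emph{parabolic} if it is infinite and conjugate into a member
of $\cP$, \emph{loxodromic} if it is two-ended and not parabolic, and
\emph{elementary} if it is finite, parabolic or loxodromic. The boundary
points fixed by parabolic subgroups are called \emph{parabolic}, and the
others \emph{conical}. The stabiliser of a parabolic point acts properly and
cocompactly on the rest of the boundary.

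Fix a visual metric $\rho$ on the compact space $G\cup\bdry(G,\cP)$. Thus for
distinct $x,y$ the distance $\rho(x,y)$ is comparable to $e^{-\eps(x|y)}$,
where $(x|y)$ is the Gromov product in $X$ based at $1$. We write $\Lambda A$
for the set of boundary points at which $A$ accumulates. A relatively
quasiconvex subgroup $H$ is hyperbolic relative to its maximal parabolic
subgroups, with boundary $\Lambda H$ \cite[Section 9]{Hr}.

A peripheral coset accumulates only at its parabolic point. Since horoballs
are uniformly quasiconvex, only finitely many peripheral cosets have
$\rho$-diameter above any given positive number. This gives the following.

\begin{lemma}\label{lem-cosets}
Any two distinct boundary points have disjoint neighbourhoods in
$G\cup\bdry(G,\cP)$ such that no peripheral coset meets both.
\end{lemma}

We use the standard comparison between paths in $\Gamma$ and in $X$; see
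\cite[Theorem 1.12]{DS} and \cite[Section 8]{Hr}.

\begin{lemma}\label{lem-compare}
Given $\lambda$ and $R$, there is $C$ such that the following hold for every
$(\lambda,\lambda)$-quasi-geodesic $q$ in $(G,d_G)$ and every geodesic
$\gamma$ in $X$ with the same endpoints.
\begin{enumerate}
\item Each $g\in G$ with $d_X(g,\gamma)\leq R$ is within $C$ of $q$.
\item Each point of $q$ is within $C$ of $\gamma\cap G$, or of a peripheral
coset whose horoball meets $\gamma$.
\end{enumerate}
\end{lemma}

In particular, let $d$ be either $d_G$ or $d_X$, and let $U$ be a
neighbourhood of a boundary point $\eta$. Then there is $C$ such that
\begin{equation}\label{eq-visible}
 d(x,y)\geq d(1,x)+d(1,y)-C
\end{equation}
for all $y\in G\setminus U$ and all $x\in G$ sufficiently close to $\eta$.

If $f\colon\HH^2\to G$ is a quasi-isometric embedding for $d_X$, then it is
coarsely Lipschitz for $d_G$, and hence is a plane. It is also transversal.
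Indeed, a geodesic of $X$ between far apart points near a peripheral coset
goes deep into a horoball, while geodesics between points of $f(\HH^2)$ stay
near $G$.

\subsection{Changing the peripheral structure}
If $G$ is hyperbolic relative to both $\cP'$ and $\cP$, we say that $\cP'$
\emph{refines} $\cP$ if each of its members is conjugate into a member of
$\cP$. One obtains a refinement by deleting a two-ended member of $\cP$, or by
replacing a member by the infinite vertex groups of a splitting over finite
groups \cite[Corollary 1.14]{DS}.

\begin{theorem}[\cite{Yang,MOY}]\label{thm-refine}
If $\cP'$ refines $\cP$, the identity of $G$ extends continuously to an
equivariant surjection $\bdry(G,\cP')\to\bdry(G,\cP)$. The preimage of a
conical point is a single conical point. Each $P\in\cP$ is relatively
quasiconvex for $\cP'$, and the preimage of its fixed point is $\Lambda P$.
Subgroups that are relatively quasiconvex for $\cP'$ are relatively
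quasiconvex for $\cP$.
\end{theorem}

\subsection{Splittings}
A \emph{block} of a continuum is a maximal subcontinuum with more than one
point that is not separated by any cut point.

\begin{theorem}[{\cite[Proposition 10.1]{Bow}, \cite{Sw},
\cite[Theorems 1.1, 1.2]{DH}}]\label{thm-cutpoints}
Let $(G,\cP)$ be non-elementary and relatively hyperbolic. Its boundary is
connected if and only if $G$ does not split relative to $\cP$ over a finite
group. In that case:
\begin{enumerate}
\item Every cut point is parabolic, and there is one if and only if $G$ splits
relative to $\cP$ over a parabolic subgroup.
\item The incidence graph of cut points and blocks is the tree of a splitting
relative to $\cP$, with parabolic edge groups. The stabiliser of a block is
relatively quasiconvex, and its limit set is that block, which has no cut
points.
\end{enumerate}
\end{theorem}

The next lemma is in essence contained in \cite[Sections 5 and 6]{HH}. We
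write $\bar e$ for the reverse of an oriented edge $e$.

\begin{lemma}\label{lem-halves}
Let $T$ be the tree of a splitting of $G$ relative to $\cP$ with finitely
generated elementary edge groups. Then the vertex groups are relatively
quasiconvex, and there are closed sets $Z_e\subset\bdry(G,\cP)$, indexed by
the oriented edges of $T$, with the following properties.
\begin{enumerate}
\item $Z_e\cup Z_{\bar e}=\bdry(G,\cP)$ and $Z_e\cap Z_{\bar e}=\Lambda G_e$.
\item If $e$ starts at $v$, then $Z_{\bar e}$ is the union of $\Lambda G_v$
and the sets $Z_{e'}$ for the other edges $e'$ starting at $v$.
\item $\diam Z_e\to0$ along every ray in $T$. If all edge groups are
loxodromic, then for each $t>0$ only finitely many of the edges pointing away
from a given vertex have $\diam Z_e>t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For relative quasiconvexity see \cite[Section 5]{HH}. Choose an equivariant
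map $\psi\colon X\to T$, linear on edges, that sends the part of each horoball
at depth at least one to a single vertex. The preimage $M_e$ of the midpoint
of $e$ consists of finitely many $G_e$-orbits. Let $X_e$ be the preimage of
the closed half-tree beyond this midpoint, and put $Z_e=\Lambda X_e$. Every
geodesic from $X_e$ to $X_{\bar e}$ meets $M_e$, which gives (1).

The preimage of the closed ball of radius $1/2$ about $v$ is $G_v$-cocompact,
apart from horoballs whose stabilisers lie in $G_v$. So it accumulates only on
$\Lambda G_v$. A geodesic ray either keeps returning to this preimage, or
eventually stays in $X_{e'}$ for one edge $e'$ starting at $v$. With (1), this
gives (2).

Let $O_e$ be the horoball preserved by $G_e$ if $G_e$ is parabolic, and the
empty set otherwise. The sets $M_e\cup O_e$ are uniformly quasiconvex, so
geodesics between points of $X_e$ stay uniformly close to $X_e\cup O_e$. Hence
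$Z_e$ is small whenever $X_e\cup O_e$ is far from $1$. This happens along any
ray, as $\psi(O_e)$ is uniformly close to $e$. The last claim holds because
each ball in $X$ meets only finitely many of the sets $M_e$.
\end{proof}

\section{Quasi-arcs from tiles}\label{sec-tiles}

A metric space is \emph{doubling} if each ball is covered by boundedly many
balls of half the radius. It is \emph{linearly connected} if any two points
lie in a continuum whose diameter is at most a fixed multiple of their
distance. By a theorem of Tukia \cite{Tu,Ma}, any two points in a complete
space with both properties are joined by a \emph{quasi-arc}, that is, a
quasisymmetric image of $[0,1]$. In this section we build a subset with both
properties inside a space that may have neither.

Let $(Z,\rho)$ be a compact metric space, let $C\geq1$, and let
$0<r\leq1/(10C)$. Suppose that for each $n\geq1$ we are given a finite family
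of continua in $Z$, called \emph{tiles of level $n$}. A connected union of
tiles of level $n$ is an \emph{$n$-set}. We assume the following.
\begin{enumerate}
\item[(T1)] Tiles of level $n$ have diameter at most $Cr^n$, and some tile has
more than one point.
\item[(T2)] Every tile of level $n$ is an $(n+1)$-set.
\item[(T3)] For each $t$, the number of tiles of level $n$ that meet a ball of
radius $tr^n$ is bounded independently of $n$ and of the ball.
\item[(T4)] Any two tiles of level $n$ at distance at most $r^n$ lie in an
$(n+1)$-set of diameter at most $Cr^n$.
\end{enumerate}

\begin{proposition}\label{prop-tiles}
There is a quasi-arc $\gamma\subset Z$ such that, for all $n$ in some infinite
arithmetic progression, every point of $\gamma$ is within $2r^n$ of a tile of
level $n$.
\end{proposition}

We first enlarge the tiles so that any two either touch or are well separated.
The colouring argument is taken from Mackay's proof of Tukia's theorem
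\cite{Ma}.

\begin{lemma}\label{lem-separate}
There is $m$ such that, for every $n$, the tiles $\tau$ of level $n$ can be
enlarged to $(n+m)$-sets $W(\tau)$ with the following properties. Each
$W(\tau)$ lies within $r^n$ of $\tau$, and any two of these sets either meet
or are at least $r^{n+m}$ apart.
\end{lemma}
\begin{proof}
By (T1) and (T3) there is $N$, independent of $n$, such that each tile of
level $n$ is within $4r^n$ of at most $N$ such tiles, itself included. Colour
the tiles with $0,\dots,N-1$ so that distinct tiles within $4r^n$ of each
other have different colours. By induction on $c$, we define $W(\tau)$ for
tiles $\tau$ of colour $c$ as an $(n+1+(c+1)N)$-set.

Start with $W=\tau$ and $j=n+1+cN$. Suppose that some $\tau'$ of smaller
colour satisfies $0<\rho(W,W(\tau'))\leq r^j$. Both sets are $j$-sets, so by
(T4) there is a $(j+1)$-set of diameter at most $Cr^j$ meeting both. Add it to
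$W$, increase $j$ by one, and repeat.

The added diameters sum to at most $Cr^{n+1}/(1-r)\leq r^n$. So each $\tau'$
that occurs is within $3r^n$ of $\tau$. None occurs twice, and therefore the
process stops after fewer than $N$ steps. Let $W(\tau)$ be the result.
Enlargements of distinct tiles of the same colour are at least $2r^n$ apart,
so $m=N^2+1$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-tiles}]
Fix distinct points $a,b$ in a tile $\tau_0$, of level $n_0$ say, and put
$n_i=n_0+i(m+1)$. A \emph{chain} is a finite sequence of sets in which the
first contains $a$, the last contains $b$, and consecutive sets meet. We build
chains $\cW_i$ of enlarged tiles of level $n_i$, starting with
$\cW_0=(W(\tau_0))$.

Each member of $\cW_i$ is an $n_{i+1}$-set. Passing through the members in
order, we find a chain of tiles of level $n_{i+1}$, each contained in a member
of $\cW_i$ called its \emph{parent}, so that parents occur in non-decreasing
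order. Enlarge these tiles by Lemma~\ref{lem-separate}, and let $\cW_{i+1}$ be
a shortest subsequence that is still a chain. Its non-consecutive members are
disjoint, and so are at least $r^{n_{i+1}+m}$ apart.

For $W\in\cW_i$, let $\hat W$ be the closed $2r^{n_{i+1}}$-neighbourhood of
$W$. If $W$ is the parent of $W'$, then $\hat W'\subset\hat W$. Put
\[
 J=\bigcap_i\bigcup_{W\in\cW_i}\hat W.
\]
This compact set contains $a$ and $b$, and each of its points is within
$2r^{n_i}$ of a tile of level $n_i$. By (T1) and (T3) it is doubling.

It remains to see that $J$ is linearly connected. By K\"onig's lemma, each
$x\in J$ has a sequence $W_i(x)\in\cW_i$, each term the parent of the next,
with $x\in\hat W_i(x)$. Given distinct $x,y\in J$, let $i$ be maximal with
$\rho(x,y)<r^{n_i+m}/2$, or let $i=0$ if there is no such index. Then $W_i(x)$
and $W_i(y)$ are equal or consecutive. For $j>i$, their descendants in $\cW_j$
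form an interval of that chain, so have connected union. A subsequential
Hausdorff limit of these unions is a continuum in $J$ containing $x$ and $y$.
Its diameter is at most $2(C+4)r^{n_i}$, while
$\rho(x,y)\geq r^{n_{i+1}+m}/2$. Tukia's theorem now gives a quasi-arc in $J$.
\end{proof}

\section{Building transversal planes}\label{sec-planes}

Let $(G,\cP)$ be non-elementary and relatively hyperbolic. We show that there
is a transversal plane unless $\Gamma$ is separated by a set that looks like a
point from infinity.

\subsection{Cuts}
The \emph{frontier} $\Fr A$ of $A\subset G$ is the set of endpoints of the
edges of $\Gamma$ from $A$ to $A^c$. A change of generating set moves it only
a finite Hausdorff distance.

\begin{definition}
A set $A\subset G$ is a \emph{cut} for $\cP$ if neither $\Lambda A$ nor
$\Lambda A^c$ is contained in $\Lambda\Fr A$. The cut is \emph{thin} if
$\Lambda\Fr A$ is empty or a single conical point, or if $\Fr A$ lies in a
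bounded neighbourhood of a peripheral coset.
\end{definition}

\begin{theorem}\label{thm-criterion}
If there is no thin cut for $\cP$, then $G$ contains a plane which is
transversal for $\cP$.
\end{theorem}

The hypothesis will be checked using the following lemma.

\begin{lemma}\label{lem-sides}
Let $A\subset G$, and let $\eta\in\Lambda A\cap\Lambda A^c$ lie outside
$\Lambda\Fr A$. Then $\eta$ is the parabolic point of a peripheral coset $Y$.
Both $Y\cap A$ and $Y\cap A^c$ are infinite, and only finitely many edges join
them.
\end{lemma}
\begin{proof}
Take $x_n\in A$ and $y_n\in A^c$ converging to $\eta$. Geodesics $[x_n,y_n]$
in $X$ also converge to $\eta$. Among the points of $G$ on $[x_n,y_n]$, choose
consecutive ones $u_n\in A$ and $v_n\in A^c$. For large $n$ they are not in
$\Fr A$, so they are not adjacent in $\Gamma$, and they lie in a common
peripheral coset $Y_n$. Being connected, $Y_n$ meets $\Fr A$.

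If infinitely many $Y_n$ were distinct, they would shrink to $\eta$, giving
$\eta\in\Lambda\Fr A$. So one coset $Y$ occurs infinitely often, and
$\Lambda Y=\{\eta\}$. Both parts of $Y$ are infinite, and $Y\cap\Fr A$ is
finite because it has no accumulation point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transversal}, assuming
Theorem~\ref{thm-criterion}]
Suppose that $A$ is a thin cut for $\cP$. Let $Z=\bdry(G,\cP_0)$, and let
$S\subset Z$ be the preimage of $\Lambda\Fr A$. By Theorem~\ref{thm-refine},
$S$ is empty, a conical point, or a translate of some $\Lambda P$. So
$Z\setminus S$ is connected, by hypothesis and
Theorem~\ref{thm-cutpoints}(1). The accumulation sets of $A$ and $A^c$ in $Z$
are closed, cover $Z$, and both meet $Z\setminus S$. Hence they share a point
of $Z\setminus S$. Lemma~\ref{lem-sides} then contradicts the one-endedness of
the groups in $\cP_0$.
\end{proof}

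\subsection{Detours}\label{ssec-detours}
Fix an element $a$ generating a loxodromic subgroup, and include it in the
generating set. In this subsection $d$ may be either $d_X$ or $d_G$; the
second choice is used in Section~\ref{sec-arbitrary}.

Let $U_+$ and $U_-$ be neighbourhoods of the points
$\alpha_\pm=\lim a^{\pm j}$, chosen as in Lemma~\ref{lem-cosets}. Call
$Y\subset G$ \emph{small} if it is a single point or a non-empty subset of a
peripheral coset, and write $h_Y=d(\cdot,Y)$. Given a small set $Y$ and
$x\in G$, let $\sigma$ be a sign such that $x^{-1}Y$ misses $U_\sigma$, taking
$\sigma=+$ if possible. By \eqref{eq-visible} there is $m$, independent of $x$
and $Y$, such that
\begin{equation}\label{eq-escape}
 h_Y(xa^{\sigma j})\geq h_Y(x)+4\qquad\text{for all }j\geq m.
\end{equation}
Put $\phi_Y(x)=xa^{\sigma m}$. A \emph{$Y$-detour} for an oriented edge
$(x,y)$ of $\Gamma$ is an edge path in $\Gamma$ from $\phi_Y(x)$ to
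$\phi_Y(y)$, of positive length, whose vertices satisfy $h_Y\geq h_Y(x)+3$.
These notions are equivariant under translation of both $x$ and $Y$.

\begin{lemma}\label{lem-limit}
Let $s$ be a generator, and let $Y_n$ be small sets such that the edge $(1,s)$
has no $Y_n$-detour of length at most $n$. After passing to a subsequence, the
functions $h_{Y_n}-h_{Y_n}(1)$ converge pointwise on $G$ to a function $b$,
and $B=\{b\leq3\}$ has the following properties.
\begin{enumerate}
\item If $\eta\in\Lambda B$, then every neighbourhood of $\eta$ meets all but
finitely many $Y_n$. When $d=d_G$, this also holds in the boundary of any
refinement of $\cP$.
\item $B$ contains the frontier of a cut for $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions are $1$-Lipschitz and integer valued, so a subsequence is
eventually constant on each finite set. If a neighbourhood of $\eta$ misses
infinitely many $Y_n$, then \eqref{eq-visible} gives $b(x)\geq d(1,x)-C$ for
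$x$ near $\eta$. This proves (1).

We may assume that the signs $\sigma$ and $\sigma'$ chosen at $1$ and at $s$
do not depend on $n$. By \eqref{eq-escape}, the rays $(a^{\sigma j})_{j\geq m}$
and $(sa^{\sigma'j})_{j\geq m}$ lie in the subgraph spanned by $\{b\geq3\}$.
They lie in different components, since a path joining their initial points
would be a $Y_n$-detour for all large $n$. Let $A$ be the vertex set of the
component containing the first ray. Then $\Fr A\subset B$. The limits
$\alpha_\sigma$ and $s\alpha_{\sigma'}$ of the two rays are outside
$\Lambda B$ by (1), so $A$ is a cut.
\end{proof}

\subsection{From detours to planes}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
Take $d=d_X$ and $Y=\{1\}$, and write $h=h_Y$ and $\phi=\phi_Y$.

\medskip\noindent\textbf{Bounded detours.}
Every edge has a detour of uniformly bounded length. Otherwise we translate
and apply Lemma~\ref{lem-limit} to a sequence of single points $Y_n$. Then
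$\Lambda B$ is empty, or consists of the one point $\xi=\lim Y_n$. If $\xi$ is
parabolic, then $b$ is at bounded distance from a Busemann function at $\xi$,
so $B$ lies in a bounded neighbourhood of the corresponding coset (see
\cite[Lemma 2.5]{MS}). In every case we get a thin cut, contrary to
assumption.

So there is $L$ such that each oriented edge $e=(x,y)$ has a detour $\phi(e)$
lying within $d_G$-distance $L$ of $x$. Fix these detours, and put
$h(e)=h(x)$.

\medskip\noindent\textbf{Tiles.}
Replacing edges by their detours $j$ times turns $e$ into a path $\phi^j(e)$
from $\phi^j(x)$ to $\phi^j(y)$ on which $h\geq h(e)+3j$, for $j\geq1$. The
$\rho$-distance between consecutive vertices of $\phi^j(e)$ is at most
$C\exp(-\eps(h(e)+3j))$, and so is the Hausdorff distance between $\phi^j(e)$
and $\phi^{j+1}(e)$. Hence these paths converge to a continuum
$\tau(e)\subset\bdry X$ satisfying
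\begin{equation}\label{eq-tile}
 \rho(x,\eta)\leq C\exp(-\eps h(e))\qquad\text{for all }\eta\in\tau(e).
\end{equation}
All the continua of edges incident to $x$ contain $\lim\phi^j(x)$, so the
continua along an edge path have connected union. Moreover, $\tau(e)$ is the
union of the continua of the edges of $\phi(e)$.

Let $\ell$ be a large integer and $r=\exp(-\eps\ell)$. The tiles of level $n$
are the sets $\tau(e)$ with $n\ell\leq h(e)\leq n\ell+L$. By subdividing until
the height first reaches $n\ell$, we see that $\tau(e)$ is an $n$-set whenever
$h(e)\leq n\ell$. This gives (T2) for $\ell\geq L$.

The diameter bound in (T1) is \eqref{eq-tile}. If all tiles were points, then
all the sets $\tau(e)$ would be one and the same point, and by \eqref{eq-tile}
this point would be all of $\bdry X$. So (T1) holds.

Suppose that $\tau(e)$ and $\tau(e')$ have level $n$ and are at distance at
most $tr^n$. By \eqref{eq-tile}, the initial vertices of $e$ and $e'$ have
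Gromov product at least $n\ell-C(t)$. So their $d_X$-distance, and hence their
$d_G$-distance, is bounded in terms of $t$. This gives (T3). For $t=1$ it also
gives a path of bounded length in $\Gamma$ containing $e$ and $e'$. If $\ell$
is large, the union of the continua along this path is an $(n+1)$-set of
diameter at most $Cr^n$, which is (T4). None of the constants depends on
$\ell$, so we can arrange that $r\leq1/(10C)$.

\medskip\noindent\textbf{The plane.}
Let $\gamma$ be given by Proposition~\ref{prop-tiles}, and let
$\eta\in\gamma$. For each $n$ in the progression there is $x\in G$ with
$|h(x)-n\ell|\leq L$ and $(x|\eta)\geq n\ell-C$. Thus the rays from $1$ to
points of $\gamma$ stay uniformly close to $G$.

We finish as in \cite{BK} and \cite[Section 8]{MS}. A quasisymmetric
parametrisation of $\gamma$ extends to a quasi-isometric embedding of a
hyperbolic half-plane into $X$ \cite[Theorems 7.4 and 8.2]{BS}. Its image lies
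near the union of these rays, so after a bounded perturbation it lies in $G$.
Restrict this map to balls of radius tending to infinity, and translate so
that their centres go to $1$. A subsequence converges on a net in $\HH^2$, and
the limit gives a quasi-isometric embedding $\HH^2\to(G,d_X)$.
\end{proof}

\section{Arbitrary peripheral subgroups}\label{sec-arbitrary}

In this section $(G,\cP)$ satisfies the hypotheses of Theorem~\ref{thm-main}.
If the peripheral subgroups are accessible, we can refine $\cP$ to a
collection of one-ended groups and apply Theorem~\ref{thm-transversal}. In
general there is an infinite sequence of refinements, and we show that one of
them has no thin cut.

\subsection{A sequence of refinements}
A finite subgroup that fixes two points of $\bdry(G,\cP)$ moves each point of
a geodesic between them by a uniformly bounded amount. This geodesic meets
$G$, so the order of the subgroup is at most some constant $k_0$.

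By Linnell's theorem \cite{Li}, every finitely generated group has a (possibly
trivial) splitting over groups of order at most $k$ whose vertex groups do not
split over such groups. Put $\cP_{k_0-1}=\cP$. For $k\geq k_0$, split each
member of $\cP_{k-1}$ in this way, and let $\cP_k$ consist of the infinite
vertex groups. By Theorem~\ref{thm-cutpoints}, each $Z_k=\bdry(G,\cP_k)$ is
connected and has no cut point.

\begin{lemma}\label{lem-order}
For $k\geq k_0$, a finite subgroup fixing two points of $Z_k$ has order at
most $k$.
\end{lemma}
\begin{proof}
If the points have distinct images in $Z_{k-1}$, use induction and the choice
of $k_0$. Otherwise, after conjugating, the subgroup lies in some
$P\in\cP_{k-1}$ and the points lie in $\Lambda P$. This set is the boundary of
$P$ relative to its infinite vertex groups, so its points are ends or vertices
of the Bass--Serre tree. The subgroup therefore fixes an edge.
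\end{proof}

\begin{lemma}\label{lem-detect}
Let a $\cP_k$-coset $Y$ be divided into two parts joined by finitely many
edges. For all large $l$, every $\cP_l$-coset in $Y$ is almost contained in
one of the parts.
\end{lemma}
\begin{proof}
We may take $Y=P\in\cP_k$. By \cite[Theorem II.2.20]{DD}, each part is a
finite Boolean combination of subsets of $P$ that have finite coboundary and
are nested with all their translates. It suffices to treat one such subset.
Its translates define an action of $P$ on a tree with finite edge stabilisers,
and the subset consists of those $g$ for which $gv_0$ lies on a given side of
an edge $e$, where $v_0$ is a base vertex.

If $l$ exceeds the orders of the edge stabilisers, then each $Q\in\cP_l$
contained in $P$ fixes a vertex $v$. For $g\in P$, only finitely many of the
segments $gq[v,v_0]=[gv,gqv_0]$ with $q\in Q$ contain $e$. So $gqv_0$ is on
the same side as $gv$ for almost all $q$.
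\end{proof}

The next result says, in effect, that the inverse limit of the spaces $Z_k$
has no cut point. The reason is that two cut points cannot cross, so the
translates of one would split a peripheral subgroup over a small finite group.

\begin{proposition}\label{prop-nopoint}
Let $A$ be a cut for $\cP_k$, where $k\geq k_0$. Then for some $l\geq k$ the
set $\Fr A$ has at least two accumulation points in $Z_l$.
\end{proposition}
\begin{proof}
Suppose not. As $G$ is one-ended, $\Fr A$ is infinite, so it converges to a
point $\xi_l$ in each $Z_l$. Since $Z_k\setminus\{\xi_k\}$ is connected, it
contains a point $p\in\Lambda A\cap\Lambda A^c$. By Lemma~\ref{lem-sides},
after a translation $p$ is fixed by some $P\in\cP_k$, and both $P\cap A$ and
$P\cap A^c$ are infinite. Let
\[
 F=\{g\in P: g\xi_l=\xi_l\text{ for all }l\geq k\}.
\]
This group is finite, because $P$ acts properly on $Z_k\setminus\{p\}$. By
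Lemma~\ref{lem-order}, $|F|\leq k$.

Replace $A$ by an atom of the Boolean algebra generated by $\{gA:g\in F\}$,
chosen to have infinite intersection with $P$. Both $P\cap A$ and $P\cap A^c$
are still infinite, and $B=\Fr A$ is still infinite and converges to each
$\xi_l$. In addition, for $g\in F$ the sets $A$ and $gA$ are now equal or
disjoint.

We claim that for every $g\in P$, one of the four intersections of $A$ or
$A^c$ with $gA$ or $gA^c$ is finite. We may assume that $g\notin F$, so
$g\xi_l\neq\xi_l$ for all large $l$. Suppose that $gB$ meets both $A$ and
$A^c$ in infinite sets. By Lemma~\ref{lem-sides}, for all large $l$ the point
$g\xi_l$ belongs to a $\cP_l$-coset $Y_l$, which $A$ divides into two infinite
parts joined by finitely many edges. Since $Y_{l+1}\subset Y_l$, this
contradicts Lemma~\ref{lem-detect}.

So some $A'\in\{A,A^c\}$ has finite intersection with $gB$. The same argument
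for $g^{-1}$ gives $A''\in\{gA,gA^c\}$ having finite intersection with $B$.
Every edge leaving $A'\cap A''$ starts in $(A'\cap gB)\cup(A''\cap B)$. Thus
$A'\cap A''$ has finite frontier and infinite complement. As $G$ is one-ended,
it is finite, proving the claim.

The set $P\cap A$ is therefore a non-trivial almost invariant subset of $P$
that crosses none of its translates. By \cite[Theorem 2.8]{SS}, such a set is
almost equal to a half-space of a splitting of $P$ over a finite subgroup
$F'$. In particular, each $g\in F'$ almost preserves $P\cap A$, so $A\cap gA$
and $A^c\cap gA^c$ are infinite. By the claim, one of $A$ and $gA$ is almost
contained in the other. As $g$ has finite order, they are almost equal. Then
so are $B$ and $gB$, whence $g\in F$. Thus $P$ splits over a group of order at
most $k$, contrary to the definition of $\cP_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
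By Theorem~\ref{thm-criterion}, it is enough to rule out the possibility that
there is a thin cut $A_k$ for every $\cP_k$ with $k\geq k_0$. The frontier of
$A_k$ is infinite. It cannot converge to a conical point, by
Theorem~\ref{thm-refine} and Proposition~\ref{prop-nopoint}. So it lies within
some distance $R_k$ of a $\cP_k$-coset $Y_k$.

Apply Subsection~\ref{ssec-detours} to the structure $\cP_{k_0}$, with
$d=d_G$. The sets $Y_k$ are small. We claim that some edge has no
$Y_k$-detour at all. As $A_k$ is a cut, there are $x\in A_k$ and $y\in A_k^c$
at distance more than $R_k+m$ from $Y_k$. The map $\phi=\phi_{Y_k}$ moves
points by at most $m$ and increases their distance from $Y_k$. So
$\phi^j(x)\in A_k$ and $\phi^j(y)\in A_k^c$ for all $j$. If every edge had a
detour, we could take a path from $x$ to $y$ and replace edges by detours $j$
times. For $3j>R_k$ the resulting path from $\phi^j(x)$ to $\phi^j(y)$ would
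miss $\Fr A_k$, which is impossible.

After translating each $Y_k$ and passing to a subsequence, the edge without a
detour is a fixed edge $(1,s)$. Lemma~\ref{lem-limit} gives a cut for
$\cP_{k_0}$ with frontier in a set $B$. For each $l$, the sets $Y_k$ with
$k\geq l$ lie in $\cP_l$-cosets. By Lemmas~\ref{lem-limit}(1)
and~\ref{lem-cosets}, $B$ has at most one accumulation point in $Z_l$. This
contradicts Proposition~\ref{prop-nopoint}. \qed

\section{Virtually nilpotent peripheral subgroups}\label{sec-nilpotent}

From now on, $G$ is hyperbolic relative to a collection $\cP$ of one-ended
virtually nilpotent subgroups. Parabolic subgroups are then finitely
generated, with one or two ends, and relatively quasiconvex subgroups are
finitely generated. An element of infinite order is \emph{distorted} if the
cyclic group it generates is distorted in $G$. Such an element is parabolic.

In this section we define reductions and prove the implications
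$(2)\Rightarrow(1)\Rightarrow(3)$ of Theorem~\ref{thm-nilpotent}.

\subsection{Reductions}
Let $H\leq G$ be non-elementary and relatively quasiconvex, and consider a
possibly trivial splitting of $H$ relative to $\cR_H$. Call a vertex $v$ of
the graph of groups \emph{hanging} if every edge has exactly one end at $v$,
and $H_v$ acts properly on $\HH^2$ with finite covolume so that:
\begin{itemize}
\item the edge groups are the stabilisers in $H_v$ of pairwise inequivalent
cusps, and are loxodromic in $(H,\cR_H)$;
\item every subgroup of $H_v$ that is parabolic in $(H,\cR_H)$ fixes a cusp.
\end{itemize}

\begin{definition}\label{def-reduction}
A \emph{reduction} of $H$ is a splitting relative to $\cR_H$ of one of the
following types.
\begin{enumerate}
\item[(I)] Every edge group is finite or parabolic in $G$. The \emph{pieces}
are the vertex groups.
\item[(II)] There is a hanging vertex $v$, and some distorted element of $H_v$
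acts loxodromically on $\HH^2$. The \emph{pieces} are the other vertex groups,
if there are any.
\end{enumerate}
We say that $G$ can be \emph{cut into elementary subgroups} if, starting from
$\{G\}$ and finitely often replacing a group by the pieces of a reduction, we
can reach a family with no non-elementary member.
\end{definition}

Pieces are relatively quasiconvex in $G$, by Lemma~\ref{lem-halves},
Theorem~\ref{thm-refine} and the transitivity of relative quasiconvexity. So
the process makes sense.

\subsection{Planes from solid subgroups}

\begin{proposition}\label{prop-solid}
If $G$ has a solid subgroup $H$, then $G$ contains a plane.
\end{proposition}

The group $H$ itself may be free. We find the plane in a group obtained by
reflecting $H$ in its undistorted two-ended parabolic subgroups, and then map
that group to $G$.

Write $\cQ_H=\cB\sqcup\cU\sqcup\cD$, where $\cD=\cD_H$, the groups in $\cB$
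are one-ended, and those in $\cU$ are two-ended and undistorted. Form $K$ from
$H$ by amalgamating $U\times\langle\sigma_U\rangle$ along $U$ for each
$U\in\cU$, where $\sigma_U$ has order two. By \cite[Theorem 0.1]{Da}, $K$ is
hyperbolic relative to $\cB\cup\cD$ together with the groups
$U\times\langle\sigma_U\rangle$. Hence it is hyperbolic relative to
$\cB\cup\cD$, and also relative to $\cB$.

\begin{lemma}\label{lem-double}
The group $K$ contains a plane which is transversal for $\cB\cup\cD$.
\end{lemma}
\begin{proof}
Let $Z=\bdry(K,\cB)$, and let $S$ be empty or the limit set of a member of
$\cB\cup\cD$. By Theorem~\ref{thm-transversal} it suffices to show that
$Z\setminus S$ is connected.

Apply Lemma~\ref{lem-halves} to the Bass--Serre tree of $K$, rooted at the
vertex fixed by $H$. The edge groups are loxodromic, so
$\Lambda H=\bdry(H,\cB)$. By Theorem~\ref{thm-refine}, $\partial^*H$ is
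obtained from $\Lambda H$ by collapsing to a point the pair $\Lambda K_e$ for
each edge $e$ at the root.

A \emph{branch} is a set $Z_e$, where $e$ points away from the root and ends
at a translate $v$ of the root. It is the union of $\Lambda K_v$ and further
branches, one attached along $\Lambda K_{e'}$ for each other edge $e'$ at $v$.
We claim that branches are connected. Suppose that $\chi\colon Z_e\to\{0,1\}$
is continuous and non-constant. By Lemma~\ref{lem-halves}(3), $\chi$ is
constant on all but finitely many of the branches beyond $e$. Moving $e$
outwards, we may assume that it is constant on all of them. Then $\chi$ is
non-constant on the perfect set $\Lambda K_v$, and is constant on each pair
$\Lambda K_{e'}$ with $e'$ as above. So it induces a non-constant continuous
function on the complement of a parabolic point in $\partial^*H$. This
contradicts solidity.

Now a continuous function $Z\setminus S\to\{0,1\}$ is constant on each branch,
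since branches miss $S$. It therefore descends to the complement of the image
of $S$ in $\partial^*H$. By solidity it is constant.
\end{proof}

Let $\hat d$ be the metric of the coned-off Cayley graph of $(K,\cB\cup\cD)$.
A transversal plane is a quasi-isometric embedding for $\hat d$
\cite[Proposition 2.11]{MS}. So Proposition~\ref{prop-solid} follows by
composing the plane of Lemma~\ref{lem-double} with the map in the next lemma.
The construction is a non-equivariant version of the usual combination of
subgroups using a long parabolic element; compare \cite{MP}.

\begin{lemma}
There are a Lipschitz map $F\colon K\to G$ for the word metrics and a constant
$C$ such that $\hat d(k,k')\leq C\,d_G(F(k),F(k'))$ for all $k,k'\in K$.
\end{lemma}
\begin{proof}
Write $d=d_G$. We first show that
\begin{equation}\label{eq-inH}
 \hat d(1,h)\leq C\,d(1,h)\qquad\text{for }h\in H.
\end{equation}
Let $g_0,\dots,g_n$ be the elements of $G$ on a geodesic from $1$ to $h$ in
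the coned-off graph of $(G,\cP)$. Then $\sum d(g_i,g_{i+1})\leq Cd(1,h)$
\cite[Theorem 1.12]{DS}, and by relative quasiconvexity each $g_i$ is
uniformly close to some $h_i\in H$. Points close to both $H$ and a coset $gP$
are close to $H\cap gPg^{-1}$ \cite[Proposition 9.4]{Hr}. So $h_i^{-1}h_{i+1}$
is uniformly close to $1$ or to one of finitely many subgroups
$H\cap gPg^{-1}$. Each of these is either $\hat d$-bounded, or two-ended and
undistorted. Hence $\hat d(h_i,h_{i+1})\leq Cd(g_i,g_{i+1})$, and
\eqref{eq-inH} follows.

\medskip\noindent\textbf{The map.}
Fix $\Delta$, to be chosen large. Given $U\in\cU$, let $Y_U$ be the peripheral
coset preserved by $U$. Choose a torsion-free nilpotent subgroup $N$ of finite
index in the stabiliser of $Y_U$, and $1\neq u\in U\cap N$. The centraliser of
$u$ in $N$ is not virtually cyclic: it is $N$ if $u$ is central, and otherwise
it contains the direct product of $\langle u\rangle$ and the centre. So it
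contains an element $z_U$ with $d(U,z_UU)\geq\Delta$. Note that $d(x,z_Ux)$ is
bounded for $x\in U$.

Define $F$ on the cosets of $H$, working outwards in the tree. On $H$ it is
the inclusion. Suppose that it is defined on $kH$, and that $k\sigma_UH$ is
one step further out. Fix such a representative $k$ for the new coset, and put
\[
 F(k\sigma_Uh)=F(k)z_Uh\qquad(h\in H).
\]
Then $F$ commutes with right multiplication by $H$. For $x\in U$ it sends the
adjacent elements $kx$ and $kx\sigma_U$ to $F(k)x$ and $F(k)z_Ux$. So $F$ is
Lipschitz.

\medskip\noindent\textbf{Projections.}
Let $\pi_Y$ denote a closest point projection to a peripheral coset $Y$. By
\cite{Si} these maps are uniformly coarsely Lipschitz, and there is $C_0$ such
that $\diam\pi_Y(Y')\leq C_0$ for $Y'\neq Y$, and
\begin{equation}\label{eq-proj}
 d(x,y)\geq d(x,\pi_Yx)+d(\pi_Yx,\pi_Yy)+d(\pi_Yy,y)-C_0
\end{equation}
whenever $d(\pi_Yx,\pi_Yy)>C_0$. In particular, $d(\pi_Yx,\pi_YY')>C_0$
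implies $d(x,Y')>d(x,Y)$. By symmetry,
\begin{equation}\label{eq-behr}
 d(\pi_Yx,\pi_YY')>C_0\quad\Longrightarrow\quad
 d(\pi_{Y'}x,\pi_{Y'}Y)\leq C_0.
\end{equation}
Also, $\pi_{Y_U}(H)$ lies in a bounded neighbourhood of $U$. Indeed, if the
projection of $h\in H$ is far from that of $1$, then a geodesic from $1$ to
$h$ in the coned-off graph passes near it, so it is close to both $H$ and
$Y_U$.

\medskip\noindent\textbf{The lower bound.}
Let $x=F(k)$ and $y=F(k')$. Let $H_0,\dots,H_n$ be the images of the cosets of
$H$ along the geodesic in the tree from $kH$ to $k'H$. By \eqref{eq-inH} we
may assume $n\geq1$. For $1\leq j\leq n$ there are $g\in G$ and $U\in\cU$ such
that $H_{j-1}=gH$ and $H_j=gz_U^{\pm1}H$, and the two cosets of $U$ along
which the corresponding cosets in $K$ are glued map to
\[
 L_j^-=gU\qquad\text{and}\qquad L_j^+=gz_U^{\pm1}U.
\]
Put $Y_j=gY_U$ and $\pi_j=\pi_{Y_j}$, and also $Y_0=\{x\}$ and
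$Y_{n+1}=\{y\}$. Distinct edges at a vertex correspond to distinct parabolic
points, so $Y_j\neq Y_{j+1}$. Both of these sets come uniformly close to
$H_j$. Hence $\pi_j(Y_{j\pm1})$ lies within $C_1$ of a point
$p_j^\pm\in L_j^\pm$, where $C_1$ does not depend on $\Delta$. We have
$d(p_j^-,p_j^+)\geq\Delta$.

If $\Delta>2(C_0+C_1)$, then \eqref{eq-behr} and induction on $j$ give
$d(\pi_jx,p_j^-)\leq C_0+C_1$. Put $p_{n+1}^-=y$. For large $\Delta$,
\eqref{eq-proj} then gives
\[
 d(x,p_{j+1}^-)\geq d(x,p_j^-)+d(p_j^-,p_j^+)+d(p_j^+,p_{j+1}^-)-C_2,
\]
with $C_2$ independent of $\Delta$. Take $\Delta\geq2C_2$. Then the distances
between consecutive terms of $x,p_1^-,p_1^+,\dots,p_n^-,p_n^+,y$ sum to at
most $2d(x,y)$. This sequence is the image of a sequence from $k$ to $k'$ in
$K$, each step of which has $\hat d$-length at most a constant times the
length of its image. For steps within a coset of $H$ this is \eqref{eq-inH}.
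For steps from $p_j^-$ to $p_j^+$ it holds because $U$ is undistorted and
$z_U$ moves the points of $U$ by a bounded amount.
\end{proof}

\subsection{Circles from planes}
We follow a plane through a sequence of reductions by means of a circle in the
boundary.

\begin{lemma}\label{lem-circle}
If $G$ contains a plane, there is a simple closed curve $E\subset\bdry(G,\cP)$
with the following property. Let $H$ be relatively quasiconvex with
$E\subset\Lambda H$, and let $p\in E$ be a parabolic point whose stabiliser in
$H$ is two-ended. Then this stabiliser is undistorted in $G$.
\end{lemma}
\begin{proof}
Let $f$ be the plane. If $u_n$ and $v_n$ converge to the same point of
$S^1=\bdry\HH^2$, then $f([u_n,v_n])$ leaves every finite set, so
$(f(u_n)|f(v_n))\to\infty$ by Lemma~\ref{lem-compare}(1). Hence $f$ extends to
a continuous map $\partial f\colon S^1\to\bdry(G,\cP)$.

Suppose that two points have the same image $\eta$, and let $q$ be the image
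under $f$ of the line joining them. The geodesics of $X$ from $q(-n)$ to
$q(n)$ converge to $\eta$. By Lemma~\ref{lem-compare}(2), each point of $q$ is
within $C$ of a coset whose horoball meets infinitely many of them. So $\eta$
is parabolic, and $q$ lies within $C$ of its coset.

As peripheral subgroups are undistorted and have polynomial growth, it follows
that $\partial f$ is not constant. It also follows that a conical point has at
most one preimage, and so is not a cut point of $\partial f(S^1)$. Thus this
locally connected continuum has only countably many cut points. It is
therefore not a dendrite, and it contains a simple closed curve $E$.

Let $H$ and $p$ be as in the statement, and let $t\in H$ have infinite order
and fix $p$. The group $\langle t\rangle$ acts properly and cocompactly on
$\Lambda H\setminus\{p\}$, in which $E\setminus\{p\}$ is closed, connected and
non-compact. So, after inverting $t$ if necessary, there are a compact set
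$A\subset\Lambda H\setminus\{p\}$ and points $\eta_n\in E\cap t^nA$ for all
$n\geq0$. Since $t^{-n}\eta_0\to p$, for large $n$ the geodesic from $\eta_0$
to $\eta_n$ passes uniformly close to $t^n$. Approximating its ends by points
of $f(\HH^2)$ and using Lemma~\ref{lem-compare}(1), we find that
$\{t^n:n\geq0\}$ lies in a bounded neighbourhood of $f(\HH^2)$.

There is an integer $c\geq1$ such that $d_G(1,t^n)$ is comparable to
$|n|^{1/c}$ \cite{Os}. Passing to an asymptotic cone of $\HH^2$, we get a
bi-Lipschitz embedding of $([0,1],|x-y|^{1/c})$ into an $\R$-tree. The domain
has Hausdorff dimension $c$, while an arc in an $\R$-tree is a segment. So
$c=1$.
\end{proof}

\begin{proposition}\label{prop-obstruction}
If $G$ contains a plane, then it cannot be cut into elementary subgroups.
\end{proposition}
\begin{proof}
Let $E$ be as in Lemma~\ref{lem-circle}. It suffices to show that if
$E\subset\Lambda H$, then any reduction of $H$ has a piece with a conjugate
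whose limit set contains $E$. By Theorem~\ref{thm-refine}, $E$ lifts
homeomorphically to a circle in $\partial^*H$, which we also call $E$. This
circle misses the limit sets of all conjugates in $H$ of members of $\cD_H$.
Apply Lemma~\ref{lem-halves} to $(H,\cR_H)$ and the tree of the reduction. We
claim that for each edge $e$, the circle lies in $Z_e$ or in $Z_{\bar e}$.

For type (I), the set $\Lambda H_e$ meets $E$ in at most one point, so does
not separate it, and the claim follows.

For type (II), let $v$ be any vertex of the tree over the hanging vertex.
Theorem~\ref{thm-refine} gives an equivariant map
$\theta\colon\Lambda H_v\to\bdry\HH^2$. Extend it to $\partial^*H$ by sending
$Z_e$ to the cusp fixed by $H_e$, for each edge $e$ starting at $v$. The
extension is continuous by Lemma~\ref{lem-halves}(3). The fixed points of
those distorted elements of $H_v$ that are loxodromic on $\HH^2$ are dense in
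$\bdry\HH^2$. Each has a single preimage, and this is not on $E$. So the
connected set $\theta(E)$ is a point. The only infinite fibres of $\theta$ are
among the sets $Z_e$, so $E\subset Z_e$ for some edge $e$ starting at $v$.
Since every edge is incident to such a vertex $v$, the claim follows from
Lemma~\ref{lem-halves}(2).

Orient each edge $e$ so that $E\subset Z_e$; there is only one way to do so,
as $E$ is infinite. By Lemma~\ref{lem-halves}(3), following these orientations
leads to a vertex $w$ with no outgoing edge. By parts (1) and (2) of that
lemma, $E\subset\Lambda H_w$. In type (II), $w$ does not lie over the hanging
vertex. So $H_w$ is conjugate to a piece.
\end{proof}

\section{Finiteness of the hierarchy}\label{sec-hierarchy}

The remaining implication of Theorem~\ref{thm-nilpotent} is the following.

\begin{proposition}\label{prop-finite}
If $G$ has no solid subgroup, then it can be cut into elementary subgroups.
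\end{proposition}

We choose a reduction for each subgroup, and then rule out an infinite
descending chain of pieces. A finite subgroup of $G$ either has bounded order
or preserves a horoball, and peripheral subgroups are virtually torsion-free.
So there is a bound $\kappa$ on the orders of finite subgroups of $G$.

\subsection{Choosing reductions}
Let $H$ be non-elementary and relatively quasiconvex. We use the first of the
following cases that applies.

\medskip\noindent\textbf{Case (a):} $\partial^*H$ is disconnected. Take a
one-edge splitting over a finite group relative to $\cR_H$.

\medskip\noindent\textbf{Case (b):} $\bdry(H,\cS)$ has a cut point for some
$\cS$ with $\cR_H\subset\cS\subset\cQ_H$. Take the splitting of
Theorem~\ref{thm-cutpoints}(2), choosing $\cS=\cQ_H$ if possible.

\medskip\noindent\textbf{Case (c):} neither of the above. As $H$ is not solid,
$\Lambda D$ disconnects $\partial^*H$ for some $D\in\cD_H$. Its image in
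$\bdry(H,\cR_H\cup\{D\})$ is not a cut point, so $\Lambda D$ separates the two
points of one of its translates.

Here we use the structure of cut pairs in a connected boundary without cut
points, due to Bowditch \cite{BowJSJ} for hyperbolic groups and to Haulmark
and Hruska \cite[Sections 4, 8 and 9]{HH} in general. It says that two
crossing loxodromic cut pairs lie in a common necklace, and are not jumps of
it. If the boundary is a circle, the group is Fuchsian modulo a finite normal
subgroup. Otherwise the stabiliser of the necklace is a quadratically hanging
vertex group, with finite fibre, of the canonical JSJ tree. Its incident edges
correspond to the jumps, and lead to loxodromic vertex groups. Collapsing all
edges not incident to the orbit of this vertex, we obtain a splitting with a
hanging vertex whose group contains $D$ as a subgroup loxodromic on $\HH^2$.
In both situations we have a reduction of type (II).

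\medskip
Each reduction has finitely many pieces. So if Proposition~\ref{prop-finite}
fails, K\"onig's lemma gives an infinite chain $H_0>H_1>\cdots$ of
non-elementary groups, each a piece of the chosen reduction of the one before.
We derive a contradiction, discarding initial terms when convenient.

\begin{lemma}
Cases \textup{(a)} and \textup{(c)} occur only finitely often in the chain.
\end{lemma}
\begin{proof}
Put $\beta(H)=b_1^{(2)}(H)-1/|H|$, where $b_1^{(2)}$ is the first
$\ell^2$-Betti number. This is finite for finitely generated groups, and
non-negative for infinite ones. For a splitting with amenable edge groups we
have \cite{CHK}
\[
 \beta(H)=\sum_v\beta(H_v)+\sum_e\frac1{|H_e|}.
\]
In Cases (b) and (c) all vertex groups are infinite, so
$\beta(H_{n+1})\leq\beta(H_n)$. In Case (a) a finite vertex group has at least
twice the order of the edge group, so $\beta$ drops by at least
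$1/(2\kappa)$. In Case (c) there is a piece, so the hanging vertex group has a
cusp, and is virtually a non-abelian free group. Its value of $\beta$ is
positive, and is an integer multiple of $1/\kappa!$ by the same formula. So
$\beta$ drops by at least $1/\kappa!$.
\end{proof}

We may now assume that every step is in Case (b). Then each $\partial^*H_n$ is
connected, and so is its quotient $\Lambda H_n$. By our preference for
$\cS=\cQ_H$, for each $n$ at least one of $\Lambda H_n$ and $\Lambda H_{n+1}$
has no cut point.

\subsection{Removing dihedral actions}
Let $V_n\subset\bdry(G,\cP)$ be the set of points fixed by parabolic subgroups
of $H_n$. It consists of finitely many $H_n$-orbits, and an infinite subgroup
fixes at most one of its points. Let $T_n$ be the tree of the reduction of
$H_n$. Its vertices are blocks and cut points, and we regard the latter as
points of $V_n$. The group $H_{n+1}$ is the stabiliser of a block $w_n$.

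Let $V_n'\subset V_n$ consist of the points whose stabilisers in $H_n$ are
elliptic in $T_n$. If $p\in V_n'$ is not already a vertex, its stabiliser
fixes a unique vertex, which is a block, and we attach $p$ to this block as a
leaf. Now $V_n'$ is the set of vertices of $T_n$ other than blocks. The
stabiliser of a point of $V_n\setminus V_n'$ is two-ended and distorted, and
has an axis in $T_n$.

The neighbours of $w_n$ are exactly the points of $V_{n+1}$. Indeed, edge
stabilisers are infinite, so the neighbours lie in $V_{n+1}$. Conversely, if
$p\in V_{n+1}$, then an infinite subgroup fixes both $p$ and $w_n$. Hence
$p\in V_n'$, and no other point of $V_n'$ lies between $p$ and $w_n$.

\begin{lemma}\label{lem-dihedral}
For all but finitely many $n$, no stabiliser of a point of
$V_n\setminus V_n'$ exchanges the ends of its axis.
\end{lemma}
\begin{proof}
Let $H$ be finitely generated and let $V$ be a non-empty $H$-set with finitely
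many orbits. Let $\cZ(V)$ be the space of $H$-invariant functions
$c\colon V\times V\to\R$ with $c(x,z)=c(x,y)+c(y,z)$. Such a function is
determined by its values between orbit representatives and by the homomorphism
$h\mapsto c(x,hx)$. Thus
\[
 \dim\cZ(V)=|V/H|-1+\dim\operatorname{Hom}(H/H^\circ,\R),
\]
where $H^\circ$ is the subgroup generated by the point stabilisers. Adding an
orbit with two-ended stabiliser raises the first term by one and lowers the
last by at most one. If the stabiliser exchanges the ends of an axis, it has
no non-zero homomorphism to $\R$, and the last term is unchanged. So
$\dim\cZ(V_n')\leq\dim\cZ(V_n)$, with strict inequality if the conclusion of
the lemma fails for $n$.

Every $c\in\cZ(V_{n+1})$ extends to an element of $\cZ(V_n')$. To see this,
transport $c$ to the neighbours of each translate of $w_n$, use zero at the
other blocks, and sum along geodesics of $T_n$. Hence
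$\dim\cZ(V_{n+1})\leq\dim\cZ(V_n')$. A non-increasing sequence of natural
numbers drops only finitely often.
\end{proof}

We may assume that the conclusion holds for all $n$. There is then an
$H_n$-equivariant map $\iota_n\colon V_n\to T_n\cup\bdry T_n$ which is the
identity on $V_n'$ and sends every other point to an end of the axis of its
stabiliser. Let $r_n(p)$ be the neighbour of $w_n$ in the direction of
$\iota_n(p)$. This defines an $H_{n+1}$-equivariant retraction
$r_n\colon V_n\to V_{n+1}$.

\subsection{Stable pairs of triangles}
The rest of the proof adapts the method of \cite{DP,LT}. The notion of a
stable pair, and the treatment of circles in Lemma~\ref{lem-fan}, come from
\cite{LT}.

The group $H_0$ acts on a fine hyperbolic graph with vertex set $V_0$ and
finitely many orbits of edges \cite{Bow}. Filling in its short circuits, we
get a simply connected simplicial $2$-complex $\Sigma_0$ with vertex set $V_0$
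and finitely many orbits of simplices. Label each vertex by itself.

Suppose that $\Sigma_n$ is an $H_n$-complex whose vertices are equivariantly
labelled by points of $V_n$. Apply $r_n$ to the labels, and identify two
vertices if they are joined by an edge path on which the new label is
constant. The images of simplices form a simplicial complex $\Sigma_{n+1}$,
with an action of $H_{n+1}$ and labels in $V_{n+1}$. It is simply connected,
because every edge loop in it is the image of an edge loop in $\Sigma_n$.
Adjacent vertices have different labels, so edges and triangles have finite
stabilisers. Each maximal parabolic subgroup of $H_n$ fixes a vertex of
$\Sigma_n$, as it fixes one in $\Sigma_0$.

Let $\Omega_n=H_0\times_{H_n}\Sigma_n$ be the disjoint union of one copy of
$\Sigma_n$ for each coset of $H_n$ in $H_0$. For $h\in H_n$, there is a
simplicial map from $\Sigma_n$ onto the copy $h\Sigma_{n+1}$. A triangle is
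mapped onto a triangle exactly when $\iota_n$ sends its three labels into
different directions at $hw_n$. This happens for at most one coset
$hH_{n+1}$, and we call the image the \emph{successor} of the triangle. We
obtain a partially defined $H_0$-equivariant surjection from the triangles of
$\Omega_n$ to those of $\Omega_{n+1}$.

Count each orbit of triangles with weight the reciprocal of the order of its
stabiliser. The total weight is a non-increasing, non-negative integer
multiple of $1/\kappa!$. Once it has stabilised, the successor maps are
bijections, and we use them to identify the sets of triangles.

Two distinct triangles are \emph{adjacent at level $n$} if they share an edge
in $\Omega_n$. They form a \emph{stable pair} if they are adjacent at all
large levels. If there are $t$ orbits of triangles, an edge lies in at most
$3\kappa t$ triangles. So each triangle belongs to boundedly many stable
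pairs, and there are finitely many orbits of stable pairs. We can therefore
fix $N$ such that:
\begin{itemize}
\item the successor maps are bijections from level $N$ onwards;
\item every stable pair is adjacent at every level $n\geq N$;
\item $\Lambda H_N$ has no cut point.
\end{itemize}

A \emph{fan} at level $n$ consists of a vertex $v$ of $\Omega_n$, an element
$g\in H_0$ fixing $v$, and a subgraph $\Theta$ of the link of $v$, of one of
two kinds. Either $g=1$ and $\Theta$ is an embedded circle, or $g$ is an
undistorted element of infinite order and $\Theta$ is an embedded line
translated by $g$. We view the edges of $\Theta$ as triangles. The
\emph{size} of the fan is the number of edges of $\Theta/\langle g\rangle$.

\begin{lemma}\label{lem-fan}
Consecutive triangles in a fan at level $N$ form a stable pair.
\end{lemma}
\begin{proof}
Consider a fan at level $n\geq N$, which we may translate into $\Sigma_n$. Map
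vertices to $T_n\cup\bdry T_n$ by applying $\iota_n$ to their labels. For each
vertex $x$ of $\Theta$, take the geodesic from the image of $v$ to the image
of $x$. Every triangle has a successor, so the geodesics for two adjacent
vertices of $\Theta$ diverge at a translate of $w_n$.

There is a last vertex $w$ common to all these geodesics, and $g$ fixes it.
This is clear for a circle. For a line, $g$ is undistorted and fixes the label
of $v$, so this label is a vertex of $T_n$. All the geodesics share their
first edge. They do not share a second, since $g$ cannot fix two points of
$V_n$.

Some two adjacent vertices of $\Theta$ have geodesics that diverge at $w$. So
after a translation $w=w_n$, and $g\in H_{n+1}$. The image of $\Theta$ in
$\Sigma_{n+1}$ is then a non-constant path in the link of the image of $v$.
This path traverses no edge twice, as the successor map is injective. If
$\Theta$ is a circle, the image contains an embedded circle. If $\Theta$ is a
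line, note that $\langle g\rangle$ acts freely on the link. The image of
$\Theta/\langle g\rangle$ in the quotient decomposes into embedded circles,
and at least one of them lifts to a line translated by a non-trivial power of
$g$.

In both cases, some of the triangles of $\Theta$ form a fan at level $n+1$.
Either it has smaller size, or $\Theta$ maps isomorphically onto it. Repeating
this from level $N$ onwards, we reach a fan $\Theta'$ that no longer changes.
Its consecutive triangles form stable pairs, so they are adjacent at level
$N$. But triangles of the original fan are adjacent at level $N$ only if they
are consecutive, since $\Omega_N$ is simplicial. So $\Theta'$ is a circle or
line contained in the original one, and hence is all of it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-finite}]
The cut vertices of $\Sigma_N$ and its maximal connected subcomplexes without
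cut vertices form a tree. The group $H_N$ acts on this tree with finite or
parabolic edge stabilisers, and the members of $\cQ_{H_N}$ are elliptic. As
$\Lambda H_N$ is connected and has no cut point, $H_N$ fixes a vertex of the
tree by Theorem~\ref{thm-cutpoints}. Being non-elementary, it preserves one of
the subcomplexes, say $\Sigma$. This is an equivariant retract of $\Sigma_N$,
so it is simply connected, and each member of $\cQ_{H_N}$ fixes one of its
vertices. It is not a single edge and has no cut vertex, so its vertex links
are connected.

Stable pairs generate an equivalence relation on the triangles of $\Sigma$.
Let $S$ be the incidence graph of the equivalence classes and the edges of
$\Sigma$. We claim that $S$ is a tree. The incidence graph $S_0$ of triangles
and edges is a deformation retract of the complement of the vertices in
$\Sigma$. So it is connected, and its fundamental group is normally generated
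by the embedded circles in vertex links. The graph $S$ is obtained from $S_0$
by folds, so $\pi_1(S_0)\to\pi_1(S)$ is onto. By Lemma~\ref{lem-fan}, each of
these circles maps into the star of a single class, and so becomes trivial.
This proves the claim.

The action of $H_N$ on $S$ has finite edge stabilisers, so the one-ended
members of $\cR_{H_N}$ are elliptic. A two-ended member $U$ is undistorted and
fixes a vertex of $\Sigma$. An infinite cyclic subgroup of $U$ acts freely on
the connected link of this vertex, so one of its non-trivial elements
translates an embedded line there. By Lemma~\ref{lem-fan} this element fixes a
class. Hence $U$ is elliptic too.

Since $\partial^*H_N$ is connected, Theorem~\ref{thm-cutpoints} shows that
$H_N$ fixes a vertex of $S$, which must be a class. Stable pairs are adjacent
at level $N+1$, so this class lies in a single component $h\Sigma_{N+1}$ of
$\Omega_{N+1}$, where $h\in H_N$. Thus $H_N$ preserves this component, and
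$H_N=H_{N+1}$. This is the desired contradiction.
\end{proof}

\subsection{The classification}
Theorem~\ref{thm-nilpotent} is the combination of
Propositions~\ref{prop-solid}, \ref{prop-obstruction} and~\ref{prop-finite}.

\begin{proof}[Proof of Corollary~\ref{cor-abelian}]
We may assume that the peripheral subgroups are one-ended. A splitting over
finite groups with virtually abelian vertex groups is then a reduction with
elementary pieces. So if there is one, $G$ contains no plane.

Suppose that there is none. As $G$ is finitely presented, Dunwoody's
accessibility theorem \cite[Chapter VI]{DD} gives a splitting over finite
groups with finite or one-ended vertex groups. One of these is non-elementary.
It is relatively quasiconvex with connected limit set. Let $H$ be the
stabiliser in it of a block of that limit set. No cyclic subgroup of $G$ is
distorted, so $\partial^*H=\Lambda H$. This is connected and has no cut point
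by Theorem~\ref{thm-cutpoints}(2). Thus $H$ is solid, and $G$ contains a
plane.
\end{proof}

\end{document}
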